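\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\qed}{\hfill$\Box$}
\newcommand{\case}[1]{\medskip\noindent{\em #1}\ }
\newcommand{\w}[1]{\mathit{#1}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\vc}[1]{\boldsymbol{#1}}
\newcommand{\emit}[2]{\overline{#1}#2}
\newcommand{\act}[1]{\xrightarrow{#1}}
\newcommand{\wact}[1]{\stackrel{#1}{\Rightarrow}}
\newcommand{\tact}[2]{\underset{#1}{\act{#2}}}
\newcommand{\twact}[2]{\underset{#1}{\wact{#2}}}
\newcommand{\up}{{\uparrow}}
\newcommand{\ex}[1]{\mathrel{\mathcal{S}_{#1}}}
\newcommand{\exs}[1]{\mathrel{\mathcal{S}^{*}_{#1}}}
\newcommand{\so}{s^{\mathrm{out}}}
\newcommand{\si}{s^{\mathrm{in}}}

\begin{document}

\title{On the determinacy of affinely typed synchronous programs}
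\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main theorem of Amadio and Dogguy on their affine type system for the
synchronous $\pi$-calculus says that typable programs are deterministic up to
typed bisimulation. We give a short, self-contained proof. It types no
auxiliary transition, and it uses neither the invariance of typed bisimulation
under internal steps nor the compositionality of untyped bisimulation. The last
point also closes a gap, since we show that untyped bisimulation, as defined,
is {\em not} preserved by parallel composition.
\end{abstract}

\section{Introduction}

A {\em synchronous} program runs through a succession of {\em instants} shared
by all its threads. In the $S\pi$-calculus \cite{A07}, a descendant of
{\sc Esterel} and SL \cite{BG92,BD96}, threads interact through {\em signals}.
An emitted value stays available until the instant is over, and the instant is
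over when no thread can move. The following programs show the two ways in which
determinacy can fail:
\[
\emit{s}{\s{0}}\mid\emit{s}{\s{1}}\mid s(x).\emit{a}{x},K
\qquad\qquad
\emit{s}{\s{0}}\mid\emit{s}{\s{1}}\mid\s{pause}.A(!s)~.
\]
In the first one, $x$ may be bound to either value. In the second one, $!s$ is
replaced at the end of the instant by a list of the emitted values, so the
program continues as $A([\s{0};\s{1}])$ or as $A([\s{1};\s{0}])$.

The type system of Amadio and Dogguy \cite{AD08} rejects the first program and
accepts the second when the two calls are bisimilar. Their main result
\cite[theorem 18]{AD08} is that two runs of a typable program through the same
number of instants end in typed bisimilar programs. Their proof, the only one
we know of,\footnote{We have not been able to consult Dogguy's 2012 thesis on
determinism and confluence.} has three parts. First, subject reduction is proved
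by induction on the derivation of a transition. It must therefore cover the
auxiliary transitions of subprograms, which calls for contexts of imported and
exported usages and for two analyses of eight cases each. Second, typed
bisimulation is shown to be invariant under internal steps. Third, the order of
the collected values is dealt with by a theorem of \cite{AD07} stating that
untyped bisimulation is preserved by parallel composition and name generation.

We simplify the first part and do without the other two. We regard a program as
a multiset of threads and treat the end of the instant for all threads at once.
Nothing is then imported or exported, and typing is preserved because the end
of the instant, like a substitution, acts {\em additively} on contexts. The
behavioural argument rests on a single relation: {\em exchange a component of a
typable program for a bisimilar one, keeping the program typable}. An instant
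has at most one final state, the continuations of this state are connected by
exchanges, and chains of exchanges form a typed bisimulation. The theorem
follows.

Avoiding the compositionality theorem is in fact necessary. All threads see the
values of a signal in the same order, and appendix \ref{examples} turns this
into a counterexample, both to that theorem and to the step of \cite{AD08} that
uses it. The determinacy theorem itself holds as stated.

Several ingredients are borrowed. The calculus, the type system, the contexts
$\Delta$, the commutation of internal steps and the argument that a single
continuation ignores the order of the values come from \cite{AD08}. The link
between linear usage and confluence goes back to \cite{KPT99}, and multisets of
threads to \cite{BB92}. Substitutions are treated as linear maps on usages in
\cite{WA21}. Closing a bisimilar pair under static contexts is the usual way to
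prove compositionality \cite{MPW92}; it is applied to $S\pi$ in
\cite{A07,AD07}, and closure under added emissions is considered in
\cite{AD07}. What we add to this method is the restriction to typable programs
and the use of chains at the end of the instant.

Sections \ref{calculus} and \ref{types} recall the calculus and its type
system. Section \ref{results} states the results, which are proved in appendix
\ref{proofs}.

\section{Definition of the $S\pi$-calculus}\label{calculus}

\subsection{Programs and expressions}

Variables $x$ include signal names $s,t$. Let $\s{c}$ range over constructors
and $k$ over constructors and function symbols. Values, expressions,
continuations and programs are given by:
\[
\begin{array}{l}
v::=s\ \big|\ \s{c}(\vc{v})\qquad
e::=x\ \big|\ k(\vc{e})\qquad
r::={!s}\ \big|\ x\ \big|\ k(\vc{r})\qquad
K::=A(\vc{r})\\[1mm]
T::=A(\vc{e})\ \big|\ \emit{s}{e}\ \big|\ \underline{\emit{s}{e}}\ \big|\
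s(x).P,K\ \big|\ [s_1=s_2]P_1,P_2\ \big|\ [w\unrhd\s{c}(\vc{x})]P_1,P_2\\[1mm]
P::=0\ \big|\ T\ \big|\ (P\mid P)\ \big|\ \nu s{:}\rho\ P~.
\end{array}
\]
Here $w$ is a variable or a value, $\rho$ is a signal type, and each identifier
$A$ has one defining equation $A(\vc{x})=P$. We call $T$ a {\em thread}. Both
$\emit{s}{e}$ and its {\em marked} form $\underline{\emit{s}{e}}$ are
{\em emissions}; the mark matters only for typing. The thread $s(x).P,K$ is a
{\em receiver}, and $\s{pause}.K$ is a receiver on a fresh private signal.

We run only programs whose free variables are signal names. An expression of
this sort has a unique value, written $e\Downarrow v$. Evaluation creates no
names and commutes with renaming. Bound names are always chosen fresh.

By lifting the name generations and dropping the $0$'s, a program takes the
{\em flat form}
\[
\nu\vc{s}{:}\vc{\rho}\ (T_1\mid\cdots\mid T_n)~.
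\]
We call the $\vc{s}$ its {\em binders} and the $T_j$ its threads. We identify
programs whose flat forms agree up to renaming of bound names and reordering of
binders and threads.

\subsection{Labelled transition system and bisimulation}

Let $P$ be in flat form as above. We write $E_P(s)$ for the set of values that
its threads emit on $s$. An {\em enumeration} of $E_P$ is a function $V$ such
that each $V(s)$ lists $E_P(s)$ without repetition. We write $V(r)$ and $V(K)$
for the result of replacing every $!s$ with $V(s)$. There are four sorts of
transitions.

\begin{description}
\item[Internal.] $P\act{\tau}P'$ when one thread {\em fires}, {\em i.e.}, it is
replaced as follows. A call $A(\vc{e})$ becomes $[\vc{v}/\vc{x}]Q$, where
$A(\vc{x})=Q$ and $\vc{e}\Downarrow\vc{v}$. The test $[s=s]P_1,P_2$ becomes
$P_1$, the test $[\s{c}(\vc{v})\unrhd\s{c}(\vc{x})]P_1,P_2$ becomes
$[\vc{v}/\vc{x}]P_1$, and any other test becomes $P_2$. A receiver $s(x).Q,K$
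becomes $[v/x]Q$ by {\em using} a thread that emits $v$ on $s$.

\item[Output.] $P\act{\nu\vc{t}:\vc{\rho}'\,\emit{s}{v}}P'$ by {\em using} a
thread that emits $v$ on a signal $s$ which is not a binder. Here
$\vc{t}{:}\vc{\rho}'$ is the set of binders occurring in $v$, and $P'$ is $P$
without these binders.

\item[Input.] $P\act{sv}P\mid\emit{s}{v}$.

\item[Next.] If no thread can fire, $P$ is {\em suspended}. Its threads are
then emissions, and receivers on signals $s$ with $E_P(s)=\emptyset$. If
$K_1,\ldots,K_m$ are the continuations of the receivers and $V$ enumerates
$E_P$, then
$P\act{N}\nu\vc{s}{:}\up\vc{\rho}\ (V(K_1)\mid\cdots\mid V(K_m))$.
\end{description}

A used emission stays in place, and it gets marked if its signal has kind 5.
Kinds and the shift $\up$ are defined in section \ref{types}.

These are the transitions of \cite{AD08}, read on flat forms. Indeed, the rules
$(\w{comp})$, $(\w{synch})$, $(\nu)$ and $(\nu_{\w{ex}})$ given there only carry
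to the top level the action of one thread, or of an emission and a receiver.
With fresh binders, their side conditions reduce to those of the output clause.
The rules for the end of the instant lift the binders and then treat each
thread separately with one common $V$.

Weak transitions are defined by ${\wact{\tau}}=(\act{\tau})^*$, by
${\wact{N}}={\wact{\tau}\act{N}}$, and by
${\wact{\alpha}}={\wact{\tau}\act{\alpha}\wact{\tau}}$ for inputs and outputs.
Note that no internal step follows $N$.

\begin{definition}[bisimulation]
The relation $\approx$ is the largest symmetric relation such that $P\approx Q$
and $P\act{\alpha}P'$ imply $Q\wact{\alpha}Q'$ and $P'\approx Q'$ for some $Q'$.
\end{definition}

As usual, $\approx$ is an equivalence. The transitions of a program depend
neither on marks nor on whether the arguments of a call or emission thread are
already evaluated, so $\approx$ ignores both.

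\section{The affine type system}\label{types}

\subsection{Usages}

On $\{0,1,\infty\}$ let $0\oplus a=a\oplus 0=a$ and
$\infty\oplus\infty=\infty$, the other sums being undefined. A triple over this
set bounds the emissions, the receptions within the instant, and the receptions
at its end. There are five {\em kinds}:
\[
1:(\infty,0,\infty)\qquad 2:(1,\infty,\infty)\qquad 3:(\infty,0,1)\qquad
4:(1,0,1)\qquad 5:(1,1,0)~.
\]
The triples of a kind are obtained from the displayed one by changing some of
its $1$'s (possibly none) to $0$. A {\em usage} $u$ consists of a kind and a
word $pq^\omega$ of triples of that kind. We write $u(0)_j$ for the $j$-th
component of $p$, and we set $\up u=q^\omega$. Usages of the same kind are added
componentwise, and usages of different kinds cannot be added. A usage is
{\em uniform} if $\up u=u$. It is {\em neutral} if it contains no $1$, in which
case it is uniform and $u\oplus u=u$.

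\subsection{Types}

{\em Classical} types $\kappa$, {\em uniform} types $\sigma$ and general types
$\rho$ are given by:
\[
\begin{array}{ll}
\kappa::=C_\infty(\vc{\kappa})\ \big|\ \w{Set}_\infty(\kappa)\ \big|\
\w{Sig}_u(\kappa)&(u\mbox{ neutral})\\
\sigma::=\kappa\ \big|\ C_1(\vc{\sigma})\ \big|\ \w{Set}_1(\sigma)\ \big|\
\w{Sig}_u(\sigma)&(u\mbox{ uniform})\\
\rho::=\sigma\ \big|\ \w{Sig}_u(\sigma)~,
\end{array}
\]
with the proviso that {\em signals of kind 1 or 2 carry values of classical
type}. Here $C$ ranges over inductive types, such as $\w{List}$, and sets have
their own copy of the list constructors. An argument of a constructor has
either a parameter type or the type being defined. So the constructors of a
classical type take classical arguments.

Two types can be added if they differ at most in their outermost usages, by
adding these. The shift $\up$ acts on the outermost usage of a signal type and
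fixes the other types. A {\em context} is a finite map from variables to types.
The sum $\Gamma_1\oplus\Gamma_2$ is their union, with the types of common
variables added, and $\up$ acts pointwise. Contexts form a partial commutative
monoid on which $\up$ is additive, and $\up\up\Gamma=\up\Gamma$. We write
$\Gamma\geq\Gamma_1$ if $\Gamma=\Gamma_1\oplus\Gamma_2$ for some $\Gamma_2$, and
$\Gamma\ominus\Gamma_1$ for the largest such $\Gamma_2$. An inequality between
sums includes the assertion that they are defined.

Suppose a signal $s$ is declared in the context at hand. We write $\sigma_s$
for the type of its values. We write $\so$ and $\si$ for the least contexts
$s:\w{Sig}_u(\sigma_s)$, with $u$ of the kind of $s$, such that $u(0)_1\neq 0$
and $u(0)_2\neq 0$, respectively. Note that $\si$ exists only for kinds 2
and~5. Finally, the resources held by a value are given by the partial function
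\[
\Delta(x,\rho)=x:\rho~,\qquad
\Delta(\s{c}(\vc{v}),\sigma)=\textstyle\bigoplus_j\Delta(v_j,\sigma_j)
\quad\mbox{if }\s{c}:\vc{\sigma}\to\sigma~.
\]

\subsection{Type system}

The rules are in table \ref{rules}. Brackets signal a term to be evaluated at
the end of the instant. In $(h)$ and $[h]$, the symbol $h$ is a constructor or
a function symbol with a uniform result type $\beta$, or a thread identifier
with the result type $\beta=\w{Pr}$ of programs, which we leave implicit. In
$[!]$, $\w{Col}$ stands for $\w{Set}$ if $s$ has kind 1 or 3, and for
$\w{List}$ if it has kind 2 or 4.

\begin{table}[ht]
{\small
\[
\begin{array}{c}
(\w{var})\ \dfrac{\Gamma\geq x:\rho}{\Gamma\vdash x:\rho}\qquad
[\w{var}]\ \dfrac{\up\Gamma\geq x:\rho}{\Gamma\vdash[x]:\rho}\qquad
[!]\ \dfrac{\Gamma(s)=\w{Sig}_u(\sigma)\quad a=u(0)_3\neq 0}
{\Gamma\vdash[!s]:\w{Col}_a(\sigma)}\\[5mm]

(h)\ \dfrac{h:\vc{\sigma}\to\beta\quad\Gamma_j\vdash e_j:\sigma_j\quad
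\Gamma\geq\bigoplus_j\Gamma_j}{\Gamma\vdash h(\vc{e}):\beta}\qquad
[h]\ \dfrac{h:\vc{\sigma}\to\beta\quad\Gamma_j\vdash[r_j]:\sigma_j\quad
\Gamma\geq\bigoplus_j\Gamma_j}{\Gamma\vdash[h(\vc{r})]:\beta}\\[5mm]

(0)\ \dfrac{}{\Gamma\vdash 0}\qquad
(\w{par})\ \dfrac{\Gamma_1\vdash P_1\quad\Gamma_2\vdash P_2\quad
\Gamma\geq\Gamma_1\oplus\Gamma_2}{\Gamma\vdash P_1\mid P_2}\qquad
(\nu)\ \dfrac{\Gamma,s:\rho\vdash P}{\Gamma\vdash\nu s{:}\rho\ P}\\[5mm]

(\w{out})\ \dfrac{\Gamma_1\vdash e:\sigma_s\quad\Gamma\geq\so\oplus\Gamma_1}
{\Gamma\vdash\emit{s}{e}}\qquad
(\underline{\w{out}})\ \dfrac{s\mbox{ of kind 5}\quad\Gamma\geq\so\oplus\si}
{\Gamma\vdash\underline{\emit{s}{e}}}\\[5mm]

(\w{in})\ \dfrac{\Gamma_1,x:\sigma_s\vdash P\quad\Gamma\vdash[K]\quad
\Gamma\geq\si\oplus\Gamma_1}{\Gamma\vdash s(x).P,K}\qquad
(m_s)\ \dfrac{s_1,s_2\in\w{dom}(\Gamma)\quad\Gamma\vdash P_1\quad
\Gamma\vdash P_2}{\Gamma\vdash[s_1=s_2]P_1,P_2}\\[5mm]

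(m_{\s{c}})\ \dfrac{\s{c}:\vc{\sigma}\to\sigma\quad\Gamma_1\vdash w:\sigma\quad
\Gamma_2,\vc{x}:\vc{\sigma}\vdash P_1\quad\Gamma\vdash P_2\quad
\Gamma\geq\Gamma_1\oplus\Gamma_2}
{\Gamma\vdash[w\unrhd\s{c}(\vc{x})]P_1,P_2}
\end{array}
\]}
\caption{Typing rules}\label{rules}
\end{table}

By an immediate induction, a judgement remains derivable in any larger context.
In \cite{AD08} the context of a conclusion is equal to the sum that bounds it
here. The derivable judgements are the same, since a surplus can be added to
one summand and pushed up the derivation until an axiom absorbs
it.\footnote{A call without arguments is typable in every context, as the
weakening lemma of \cite{AD08} presupposes.}

Let $\sim_\sigma$ be the least family of equivalences on values that is
compatible with the constructors and that relates, at set types, a list to its
permutations. The type system of \cite{AD08} includes two requirements.
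\begin{description}
\item[(F)] A function symbol $f$ has a type $\vc{\kappa}\to\kappa$ and maps
$\sim$-related arguments to $\sim$-related results. If
$\Gamma\vdash f(\vc{v}):\kappa$ and $f(\vc{v})\Downarrow v$, then
$\Gamma\vdash v:\kappa$.
\item[(A)] If $A(\vc{x})=P$ has argument types $\vc{\sigma}$, then
$\vc{x}:\vc{\sigma}\vdash P$, and $A(\vc{v})\approx A(\vc{v}')$ whenever
$v_j\sim_{\sigma_j}v'_j$ for all $j$.
\end{description}

\subsection{Typed bisimulation}

The following table says when an action $\alpha$ is {\em compatible} with
$\Gamma$ and gives the {\em residual} context $\Gamma(\alpha)$. As in
\cite{AD08}, residuals are defined for signals $s$ declared in $\Gamma$.
\[
\begin{array}{l|l|l}
\alpha&\mbox{compatible}&\Gamma(\alpha)\\\hline
\tau&\mbox{always}&\Gamma\\
N&\mbox{always}&\up\Gamma\\
sv&\mbox{if }\Gamma(\alpha)\mbox{ is defined}
&\Gamma\oplus\so\oplus\Delta(v,\sigma_s)\\
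\nu\vc{t}{:}\vc{\rho}\ \emit{s}{v}&\mbox{if }\Gamma\oplus\si\mbox{ is defined}
&((\Gamma,\vc{t}:\vc{\rho})\ominus\Delta(v,\sigma_s))\oplus\si
\end{array}
\]
The two conditions unfold the one of \cite{AD08}, namely that a context which
can be added to $\Gamma$ types the emission $\emit{s}{v}$, respectively a
trivial receiver on $s$. We write $P\tact{\Gamma}{\alpha}P'$ if
$\Gamma\vdash P$, the action $\alpha$ is compatible with $\Gamma$, and
$P\act{\alpha}P'$. The notation $P\twact{\Gamma}{\alpha}P'$ is analogous.

\begin{definition}[typed bisimulation]
A typed bisimulation is a family of symmetric relations $\mathcal{R}_\Gamma$,
each on the programs typable in $\Gamma$, such that
$P\mathrel{\mathcal{R}_\Gamma}Q$ and $P\tact{\Gamma}{\alpha}P'$ imply
$Q\twact{\Gamma}{\alpha}Q'$ and $P'\mathrel{\mathcal{R}_{\Gamma(\alpha)}}Q'$
for some $Q'$. The largest one is written $\approx^t$.
\end{definition}

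\section{Results}\label{results}

We begin with two static properties. The first one shows in particular that
typing depends only on the flat form.

\begin{lemma}[threads]\label{threads}
Let $P$ have the flat form $\nu\vc{s}{:}\vc{\rho}\ (T_1\mid\cdots\mid T_n)$.
Then $\Gamma\vdash P$ if and only if there are contexts with
$\Gamma_j\vdash T_j$ and $\Gamma,\vc{s}:\vc{\rho}\geq\bigoplus_j\Gamma_j$. In
this case, at most one thread emits on each signal of kind 2, 4 or 5.
\end{lemma}

\begin{lemma}[values]\label{values}
{\rm (1)} If $\Gamma\vdash e:\sigma$ and $e\Downarrow v$, then
$\Gamma\geq\Delta(v,\sigma)$.

\noindent{\rm (2)} If $\Delta=\Delta(v,\sigma)$ is defined, then
$\Delta\vdash v:\sigma$, $\Delta\vdash[v]:\sigma$ and $\up\Delta=\Delta$. If
moreover $\sigma$ is classical, then $\Delta\oplus\Delta=\Delta$.

\noindent{\rm (3)} If $\Gamma,\vc{x}:\vc{\sigma}\vdash P$ and
$\Gamma'\geq\Gamma\oplus\bigoplus_j\Delta(v_j,\sigma_j)$, then
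$\Gamma'\vdash[\vc{v}/\vc{x}]P$.
\end{lemma}

Within an instant, typing is preserved and there is at most one final state.

\begin{lemma}[within the instant]\label{within}
If $P\tact{\Gamma}{\alpha}P'$ and $\alpha\neq N$, then
$\Gamma(\alpha)\vdash P'$.
\end{lemma}

\begin{lemma}[unique suspension]\label{unique}
If $\Gamma\vdash P$, there is at most one suspended $Q$ with $P\wact{\tau}Q$.
\end{lemma}

Next we introduce the relation on which the proof rests. We also relax the end
of the instant by letting each receiver choose its own enumeration.

\begin{definition}[exchange]
We write $M\ex{\Gamma}M'$ if $\Gamma\vdash M$, $\Gamma\vdash M'$, and
\[
M=\nu\vc{s}{:}\vc{\rho}\ (P\mid R)~,\qquad
M'=\nu\vc{s}{:}\vc{\rho}\ (Q\mid R)~,\qquad P\approx Q
\]
for some $\vc{s},\vc{\rho},P,Q,R$. The transitive closure $\exs{\Gamma}$ is an
equivalence on the programs typable in $\Gamma$.
\end{definition}

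\begin{definition}[outcome]
Let $P$ be suspended, with binders $\vc{s}{:}\vc{\rho}$ and continuations
$K_1,\ldots,K_m$. An outcome of $P$ is a program
$\nu\vc{s}{:}\up\vc{\rho}\ (V_1(K_1)\mid\cdots\mid V_m(K_m))$ where each $V_j$
enumerates $E_P$. In particular, if $P\act{N}P'$ then $P'$ is an outcome of $P$.
\end{definition}

\begin{lemma}[end of the instant]\label{end}
If $\Gamma\vdash P$ and $P$ is suspended, then its outcomes are typable in
$\up\Gamma$ and any two of them are related by $\exs{\up\Gamma}$.
\end{lemma}

\begin{proposition}\label{bisim}
If $M\exs{\Gamma}M'$ and $M\twact{\Gamma}{\alpha}M_1$, then
$M'\twact{\Gamma}{\alpha}M'_1$ and $M_1\exs{\Gamma(\alpha)}M'_1$ for some
$M'_1$. In particular, $\mathcal{S}^*$ is a typed bisimulation.
\end{proposition}

The last three statements combine to give the theorem of Amadio and Dogguy.

\begin{theorem}[determinacy]\label{det}
Let $\Gamma'=\up\Gamma$ and suppose that
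$P\twact{\Gamma}{N}\cdot\twact{\Gamma'}{N}\cdots\twact{\Gamma'}{N}P_i$ for
$i=1,2$, with the same number $n\geq 1$ of instants. Then
$P_1\approx^t_{\Gamma'}P_2$.
\end{theorem}

\section{Conclusion}

Determinacy comes down to two features of the five kinds. A signal that is read
within the instant, or as an ordered list, has at most one emitter. A signal
that may have several readers carries values whose resources can be duplicated.
The first feature makes each instant deterministic up to exchanges, and the
second makes typing invariant. No general congruence property is needed,
because bisimilar components are only ever exchanged inside typable programs.

\appendix

\section{Examples}\label{examples}

These examples are not used in the proofs. They show why an appeal to the
compositionality of $\approx$ has to be avoided. We omit the unused binders
left by $\s{pause}$.

\begin{example}[$\approx$ is not compositional]\label{ex1}
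Let $\w{rev}$ be list reversal, let $\w{Out}(a,\ell)=\emit{a}{\ell}$, and set
\[
F_a=\s{pause}.\w{Out}(a,!s)~,\qquad G_a=\s{pause}.\w{Out}(a,\w{rev}(!s))~.
\]
Then $F_a\approx G_a$. Indeed, during the first instant the game stays among
the pairs $(F_a\mid S,\ G_a\mid S)$, where $S$ consists of emissions. An $N$
move is answered by enumerating the values of $s$ in the opposite order, after
which the two calls have arguments with the same values.

However $F_a\mid F_b\not\approx G_a\mid F_b$. After the actions $s\s{0}$,
$s\s{1}$ and $N$, the first program emits the same list on $a$ and on $b$. The
second emits $[\s{0};\s{1}]$ on one of them and $[\s{1};\s{0}]$ on the other,
since both receivers get the same enumeration. This contradicts
\cite[fact 2]{AD08}, which is quoted from \cite{AD07}.
\end{example}

\begin{example}[the typed equivalence is needed]
The proof of \cite[lemma 17]{AD08} asserts that two $N$-derivatives of a
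typable program are related by $\approx$. Give $s$ the neutral usage of kind 2
and $a,b,t$ the usage of kind 1. Define $B(s,b)=F_b$ and, for $\ell$ a set of
booleans,
\[
A(\ell,s,a)=[\ell\unrhd\s{cons}(x,\ell')]\,([x\unrhd\s{0}]F_a,G_a),\ F_a~.
\]
Requirement {\rm (A)} holds, as $A(\ell,s,a)\approx F_a$ for every $\ell$. The
typable program
\[
\emit{t}{\s{0}}\mid\emit{t}{\s{1}}\mid\s{pause}.A(!t,s,a)\mid\s{pause}.B(s,b)
\]
has two $N$-derivatives, which reduce to $F_a\mid F_b$ and to $G_a\mid F_b$.
The moves of example \ref{ex1} tell them apart, so theorem \ref{det} fails with
$\approx$ in place of $\approx^t$. The typed game forbids the second input
on~$s$.
\end{example}

\section{Proofs}\label{proofs}

\subsection{Proof of lemma \ref{threads}}

For a program written in flat form, the criterion restates the rules $(\nu)$,
$(\w{par})$ and $(0)$. Flattening does not affect typability, because $\oplus$
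is associative and commutative, contexts can be enlarged, and a name which is
not free in a program can be deleted from all the contexts of its derivation.
Finally, each emission on $s$ requires $\so$, and $\so\oplus\so$ is undefined
for kinds 2, 4 and 5. \qed

\subsection{Proof of lemma \ref{values}}

(1) Induction on $e$, using (F), gives $\Gamma\vdash v:\sigma$. Induction on
$v$ then gives $\Gamma\geq\Delta(v,\sigma)$.

\medskip\noindent
(2) By induction on $v$. The types met are all uniform, and they are all
classical if $\sigma$ is.

\medskip\noindent
(3) For a substitution $\theta$ of values for variables and a context $\Xi$,
let $\theta\Xi=\bigoplus_{x:\rho\in\Xi}\Delta(\theta x,\rho)$. Whenever the
left side is defined, we have
\[
\Delta(\theta x,\rho_1\oplus\rho_2)=
\Delta(\theta x,\rho_1)\oplus\Delta(\theta x,\rho_2)~.
\]
This is trivial if $\theta x$ is a variable. Otherwise $\rho_1$ and $\rho_2$
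are inductive or set types that can be added, so they are equal and classical,
and (2) applies. Hence $\Xi\mapsto\theta\Xi$ preserves sums, and therefore
inequalities.

Now take a derivation whose final context has a defined image, and apply
$\theta$ to all its contexts and terms. An axiom $(\w{var})$ or $[\w{var}]$ for
$x$ remains an axiom if $\theta x$ is a variable, and becomes derivable by (2)
otherwise. Every other rule instance remains an instance of the same rule.
Indeed $\theta$ preserves the inequalities, it fixes the declarations of bound
variables, and it sends a declaration $s:\rho$ to $\theta s:\rho$. For
$\theta=[\vc{v}/\vc{x}]$ we obtain
$\Gamma\oplus\bigoplus_j\Delta(v_j,\sigma_j)\vdash\theta P$. \qed

\subsection{Proof of lemma \ref{within}}

By lemma \ref{threads}, let
$\Gamma^*=(\Gamma,\vc{s}:\vc{\rho})\geq\bigoplus_j\Gamma_j$ with
$\Gamma_j\vdash T_j$. An input adds the thread $\emit{s}{v}$ together with the
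context $\so\oplus\Delta(v,\sigma_s)$ that types it. If a call or a test $T_j$
fires, its replacement is typable in $\Gamma_j$. For a call this follows from
(A) and lemma \ref{values}(1,3), for a successful pattern match from lemma
\ref{values}(1,3), and in the other cases it is a premise of the typing rule.

In the two remaining cases an emission of $v$ on $s$, say $T_1$, is used and
becomes $T'_1$. Then $\Gamma_1\oplus\si$ is defined, by the typing of the
receiver or by compatibility. So $s$ has kind 2 or 5. Moreover $T_1$ is
unmarked, since a marked emission holds $\si$ and $\si\oplus\si$ is undefined
for kind 5. Thus $\Gamma_1\geq\so\oplus\Delta$, where
$\Delta=\Delta(v,\sigma_s)$. There is then a context $\Theta$ with
\[
\Gamma_1\geq\Theta\oplus\Delta\qquad\mbox{and}\qquad\Theta\oplus\si\vdash T'_1~.
\]
For kind 5, $T'_1$ is marked and we take $\Theta=\so$. For kind 2, we have
$T'_1=T_1$ and $\Delta\oplus\Delta=\Delta$, and we take $\Theta=\Gamma_1$.

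\case{Reception by $T_2=s(x).Q,K$.}
We have $\Gamma_2\geq\si\oplus\Xi$ with $\Xi,x:\sigma_s\vdash Q$. So
$\Gamma_1\oplus\Gamma_2\geq(\Theta\oplus\si)\oplus(\Xi\oplus\Delta)$. The first
summand types $T'_1$, and the second types $[v/x]Q$ by lemma \ref{values}(3).

\case{Output.}
Since $\Gamma^*\geq\Delta\oplus\Theta\oplus\bigoplus_{j>1}\Gamma_j$ and
$\Gamma^*\oplus\si$ is defined,
\[
(\Gamma^*\ominus\Delta)\oplus\si\ \geq\
(\Theta\oplus\si)\oplus\textstyle\bigoplus_{j>1}\Gamma_j~.
\]
The left side is $\Gamma(\alpha)$ extended with the binders that are not
extruded, so lemma \ref{threads} applies. \qed

\subsection{Proof of lemma \ref{unique}}

In a typable program a receiver listens on a signal of kind 2 or 5, which has
at most one emitter. So each thread can fire in at most one way. Firings of
distinct threads commute, since each replaces only its own thread, emissions
persist, and marks disable nothing. Hence two distinct $\tau$-derivatives of a
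typable program have a common $\tau$-derivative. By lemma \ref{within}, this
applies to all the reducts of $P$.

Let $P\wact{\tau}Q$ with $Q$ suspended. By induction on the length of this
reduction, $P\act{\tau}P'$ implies $P'\wact{\tau}Q$. Iterating, every reduct of
$P$ reduces to $Q$, so a suspended reduct equals $Q$. \qed

\subsection{Proof of lemma \ref{end}}

Let $\Gamma^*$ be $\Gamma$ extended with the binders of $P$. For $s$ not of
kind 5, set $D_s=\bigoplus_{v\in E_P(s)}\Delta(v,\sigma_s)$, and let $D$ be the
sum of the $D_s$. The emissions on these signals are unmarked. So lemmas
\ref{threads} and \ref{values}(1) give
\[
\Gamma^*\geq D\oplus\Theta~,\qquad\mbox{where }
\Theta=\textstyle\bigoplus_j\Theta_j\mbox{ and }\Theta_j\vdash[K_j]~.
\]
For $\Xi\leq\Theta$ define
\[
\Xi^+=\up\Xi\oplus\textstyle\bigoplus
\{D_s\mid\Xi(s)=\w{Sig}_u(\sigma_s),\ u(0)_3\neq 0\}~,
\]
where the sum has one term for each such $s$, none of which has kind 5. As
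$\up D=D$, we have $\up\Gamma^*\geq D\oplus\up\Theta\geq\Xi^+$. The map
$\Xi\mapsto\Xi^+$ preserves sums. Indeed, if $D_s$ is contributed by two
summands then $u(0)_3=\infty$ in both. So $s$ has kind 1 or 2, the type
$\sigma_s$ is classical, and $D_s\oplus D_s=D_s$.

Let $V,V'$ enumerate $E_P$. We claim that if $\Xi\leq\Theta$ and
$\Xi\vdash[r]:\sigma$, with $r$ a subterm of some $K_j$, then
\[
\Xi^+\vdash V(r):\sigma~,\quad
\mbox{and the values of $V(r)$ and $V'(r)$ are related by $\sim_\sigma$.}
\]
We proceed by induction on the derivation. For $[\w{var}]$, use
$\Xi^+\geq\up\Xi$. For $[h]$, use the preservation of sums and the fact that
constructors and functions respect $\sim$. For $[!]$, we have
$\Xi^+\geq D_s=\Delta(V(s),\sigma)$, which types $V(s)$. If $\sigma$ is a set
type, $V'(s)$ is a permutation of $V(s)$. If it is a list type, $s$ has kind 2
or 4, so it has at most one emitter and $V(s)=V'(s)$.

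Applying the claim to the arguments of $K_j$, we get $\Theta_j^+\vdash V(K_j)$
and, by (A), $V(K_j)\approx V'(K_j)$. Since
$\up\Gamma^*\geq\Theta^+=\bigoplus_j\Theta_j^+$, every outcome is typable in
$\up\Gamma$. Two outcomes that differ in a single $V_j$ are then related by
$\ex{\up\Gamma}$, and we can change the $V_j$ one at a time. \qed

\subsection{Proof of proposition \ref{bisim}}

It suffices to prove the following claim.

\begin{quote}
If $M\ex{\Gamma}M'$ and $M\tact{\Gamma}{\alpha}M_1$, then
$M'\wact{\alpha}M'_1$ for some $M'_1$ such that
$M_1\ex{\Gamma(\alpha)}M'_1$ if $\alpha\neq N$, and $M_1\exs{\up\Gamma}M'_1$ if
$\alpha=N$.
\end{quote}

\noindent
Indeed, $N$ can only be the last step of a weak transition, so the claim
extends step by step to weak transitions of $M$. It then extends link by link
to chains of exchanges.

We first note that $P\approx Q$ implies
$P\mid\emit{s}{v}\approx Q\mid\emit{s}{v}$. The answer of $Q$ to the input $sv$
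shows that $Q\mid\emit{s}{v}\wact{\tau}Q'$ for some
$Q'\approx P\mid\emit{s}{v}$. So $Q\mid\emit{s}{v}$ can answer any move of
$P\mid\emit{s}{v}$ by way of $Q'$, and symmetrically.

Now let $M=\nu\vc{s}{:}\vc{\rho}\ (P\mid R)$ and
$M'=\nu\vc{s}{:}\vc{\rho}\ (Q\mid R)$ with $P\approx Q$. Move the binders of
$R$ to $\vc{s}$ and, by the remark just made, move its emissions into both $P$
and $Q$. Thus we may assume that {\em $R$ has no binders and no emissions}.

\case{Case $\alpha\neq N$.}
By lemma \ref{within} the derivatives are typable in $\Gamma(\alpha)$, so we
only have to check their shape.
\begin{itemize}
\item An input, or the firing of a call or test of $R$, changes only $R$. The
program $M'$ makes the same move.
\item If a thread of $P$ fires, any emission it uses is in $P$, so
$P\act{\tau}P'$. We answer with $Q\wact{\tau}Q'\approx P'$.
\item Otherwise an emission of $P$ is used by a receiver of $R$ or by the
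environment. Then $P\act{\gamma}P'$ for an output
$\gamma=\nu\vc{t}{:}\vc{\rho}'\ \emit{s}{v}$, and $Q\wact{\gamma}Q'\approx P'$.
So $M'$ can deliver $v$ to the same receiver, or to the environment with the
same label $\alpha$. On both sides the resulting context is the same: in the
first case $\vc{t}$ joins $\vc{s}$ and the receiver fires, and in the second
case the names of $v$ leave $\vc{s}$.
\end{itemize}

\case{Case $\alpha=N$.}
Here $P$ is suspended and $R$ consists of receivers. Since $P$ can perform $N$,
the program $Q$ reduces to a suspended one. This reduct is still bisimilar to
$P$, which can only answer internal steps by staying put. By lemma
\ref{within}, we may therefore assume that $Q$ is suspended too.

An output leaves a suspended program suspended, so $P$ and $Q$ answer each
other's outputs in exactly one step. Suppose such an output extrudes
$\vc{t}{:}\vc{\rho}'$, with $\vc{t}$ not empty. Then
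$P=\nu\vc{t}{:}\vc{\rho}'\ P'$ and $Q=\nu\vc{t}{:}\vc{\rho}'\ Q'$, where $P'$
and $Q'$ are the two derivatives up to a mark, so that $P'\approx Q'$. We can
thus move $\vc{t}$ to $\vc{s}$ without changing $M$ or $M'$. Each such move
removes a binder from $P$, so we may assume that no output of $P$ or $Q$
extrudes a name. It follows that
\begin{quote}
$(*)$ for every signal $s$ bound in neither $P$ nor $Q$, we have
$E_P(s)=E_Q(s)$, and these values contain no binder of $P$ or $Q$.
\end{quote}
In particular the receivers of $R$ cannot fire in $M'$ either. So $M'$ is
suspended, and we choose any $M'_1$ with $M'\act{N}M'_1$.

Let $V$ be the enumeration used in $M\act{N}M_1$, and let $V(R)$ be the
parallel composition of the $V(K)$ for $K$ a continuation of $R$. As $R$ has no
emissions, $V$ enumerates $E_P$ and yields a transition $P\act{N}P_1$. This is
answered by $Q\act{N}Q_1\approx P_1$, possibly with another enumeration.
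By~$(*)$,
\[
M_1=\nu\vc{s}{:}\up\vc{\rho}\ (P_1\mid V(R))~,\qquad\mbox{and}\qquad
M_2=\nu\vc{s}{:}\up\vc{\rho}\ (Q_1\mid V(R))\mbox{ is an outcome of }M'~.
\]
Lemma \ref{end}, applied to $M$ and to $M'$, now gives
$M_1\ex{\up\Gamma}M_2\exs{\up\Gamma}M'_1$. \qed

\subsection{Proof of theorem \ref{det}}

Suppose $M\exs{\Xi}M'$, $M\wact{N}M_1$ and $M'\wact{N}M'_1$. By proposition
\ref{bisim}, there is $M_2$ with $M'\wact{N}M_2$ and $M_1\exs{\up\Xi}M_2$. By
lemmas \ref{within} and \ref{unique}, $M_2$ and $M'_1$ are outcomes of the same
suspended program, which is typable in $\Xi$. Lemma \ref{end} then gives
$M_1\exs{\up\Xi}M'_1$.

Starting from $P\ex{\Gamma}P$ and applying this $n$ times, we obtain
$P_1\exs{\Gamma'}P_2$, because $\up\Gamma'=\Gamma'$. By proposition
\ref{bisim}, $P_1\approx^t_{\Gamma'}P_2$. \qed

\end{document}
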